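\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fl}{\mathcal F}
\newcommand{\Cy}{\mathsf C}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\tr}{\operatorname{tr}}
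\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sff}{{\rm f}}
\newcommand{\stt}{{\rm t}}

\title{\bf The bulk--interface correspondence for magnetized systems:\\ a short proof by a trace defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bal's bulk--interface correspondence
\[
  2\pi\sigma_I=J_+-J_-+\Cy
\]
for differential systems on the plane in a magnetic field, either elliptic or with asymptotically flat bands. Here $\sigma_I$ is the interface current,
$J_\pm/2\pi$ are the Hall conductivities of the two bulks, and $\Cy$ is a Chern integral across the wall at infinite momentum.

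The smoothed Fermi projection of the interface operator is a magnetic pseudodifferential operator of order zero. An algebraic identity writes its Kubo
expression as a current term plus three commutators. The regularized traces of the commutators are boundary terms at infinite momentum, and they add up to
the term $\Cy$. One computation covers all walls and all bulk fields, and it shows that the freezing and weak-field conditions of the original theorem can be
dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about the current carried by the interface between two planar insulators in a magnetic field. The insulators fill the half-planes
$\{\pm y\ge y_0\}$ and are joined by a wall, and the whole system is described by a Hamiltonian $H$. The quantity of interest is
\begin{equation}\label{eq:sigmaI}
  \sigma_I=\Tr\,i[H,P]\,\varphi'(H),
\end{equation}
where $P(x)$ and $\varphi$ pass smoothly from $0$ to $1$ and $\varphi'$ is supported in a spectral gap shared by the two insulators. On a lattice,
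$2\pi\sigma_I$ is a difference of Chern numbers. For differential operators, momentum space is not compact, the bulk invariants need not be integers, and a
third term appears. Bal \cite[Theorem~2.10]{Bal} proved that
\begin{equation}\label{eq:main}
  2\pi\sigma_I=J_+-J_-+\Cy
\end{equation}
for systems of any order whose principal symbol has a kernel of constant rank and which have a Douglis--Nirenberg structure. The numbers $J_\pm$ are given by
the Kubo formula in the two bulks. The \emph{cylinder term} $\Cy$ integrates the Chern form of the occupied states at infinite momentum over the width of the
wall and the direction of the momentum.

The proof in \cite{Bal} is a chain of deformations. It freezes the wall in $x$, converts the current into a spectral flow, deforms the wall and the bulks to
reference operators, and evaluates the references in a semiclassical limit. Field-free bulks are then reached by inserting a weak field. The first and the
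last of these steps each cost a hypothesis, the freezing condition (F) and the weak-field condition (W).

We derive \eqref{eq:main} from one identity instead. Let $Q=1-\varphi(H)$, let $\Lambda(y)$ be a cutoff equal to $1$ on a wide strip around the wall, and set
$Q_P=[Q,P]$, $Q_\Lambda=[Q,\Lambda]$ and $G=Q-Q^2$. Then
\begin{equation}\label{eq:key}
  Q[Q_P,Q_\Lambda]=3(GQ_P+Q_PG)\Lambda+\bigl[Q_P,QQ_\Lambda\bigr]+\bigl[Q,[Q,Q_P]\Lambda\bigr]+\bigl[P,(3Q^2-2Q^3)\Lambda\bigr].
\end{equation}
The left-hand side is concentrated where $\Lambda$ varies, deep in the bulks, and its trace gives $J_\pm$. The first term on the right is concentrated on the
wall, and its trace gives $\sigma_I$. On a lattice the three commutators would have trace zero. Here they are pseudodifferential operators that need not be
trace-class, and a momentum cutoff leaves an integral over the circle at infinity. The first commutator contributes nothing. The other two contribute the
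Chern form weighted by $\sin^2\theta$ and by $\cos^2\theta$, together with cross terms that cancel. Their sum is the cylinder term.

The only analysis needed is to show that $Q$ is a pseudodifferential operator of order zero and that it agrees with the bulk Fermi projections away from the
wall. This is done within a single symbol calculus, and neither (F) nor (W) is used. Our result (Theorem~\ref{thm:main}) thus contains
\cite[Theorem~2.10]{Bal}, together with the self-adjointness of $H$ and the index formula for $\sigma_I$. No lemma of \cite{Bal} is invoked. We do not revisit
the other results of that paper, such as the evaluation of $J_\pm$ by counting Landau levels.

\smallskip
\noindent\textbf{Related work and outline.} The setting, the formula \eqref{eq:main}, and the use of a fixed frame and a Schur complement to treat flat bands
come from \cite{Bal}. So does the observation that the Kubo expression has better order than its factors suggest, and that paper contains a one-dimensional
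version of the functional calculus of section~\ref{sec:calculus}. Earlier proofs for continuum operators without bulk field use semiclassical analysis
\cite{Drouot,QB}, and $K$-theoretic approaches are developed in \cite{KRS,KS,MS}.

Our method is closest to the trace computations for lattice models of Elbau and Graf \cite{EG}, continued in \cite{EGS,DZ}. The idea of treating $Q$ as an
approximate projection, the polynomial $3Q^2-2Q^3$ and the dilation of the switch are in \cite{EG}, and \eqref{eq:double} below is an infinitesimal form of
their identity for pairs of approximate projections. Proposition~\ref{prop:current} follows the same paper. The local Chern marker appears in
\cite{Kitaev,BR}, parametrices with a large parameter go back to Seeley \cite{Seeley}, and Lemma~\ref{lem:defect} is an elementary case of the trace defect
formulas of \cite{MN,Grubb}. What we add is the identification of $\Cy$ as the trace defect of \eqref{eq:key}, and the proof that results from it.

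Section~\ref{sec:results} states the hypotheses and the theorem. Section~\ref{sec:calculus} shows that $Q$ is pseudodifferential, section~\ref{sec:bulk}
compares it with the bulk projections, and section~\ref{sec:BIC} takes the trace of \eqref{eq:key}. The standard facts (C1)--(C6) on the symbol calculus are
stated in Appendix~\ref{app}.

\smallskip
\noindent\textbf{Notation.} We write $u=(x,y)$ for the position, $k=(\xi,\zeta)=|k|(\cos\theta,\sin\theta)$ for the momentum, $\jp\cdot=(1+|\cdot|^2)^{1/2}$,
and $\cS$ for the Schwartz space. For a weight $w(u)$, the class $S^\nu(w)$ consists of the matrix symbols with
$|\partial_u^\gamma\partial_k^\beta c|\le C_{\beta\gamma}\,w(u)\jp k^{\nu-|\beta|}$, and $S^\nu=S^\nu(1)$. Subscripts indicate rapid decay: $S^\nu_x$, $S^\nu_y$
and $S^\nu_{xy}$ are the intersections over all $N$ of the classes with weights $\jp x^{-N}$, $\jp y^{-N}$ and $\jp u^{-N}$. Functions homogeneous in $k$ are
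regarded as symbols after smoothing on $\{|k|<1\}$. The matrix trace is $\tr$ and the operator trace is $\Tr$. A \emph{switch} is a smooth real function of one
variable that equals $0$ near $-\infty$ and $1$ near $+\infty$.

\section{Setting and main result}\label{sec:results}
We recall the framework of \cite{Bal} and then state the theorem.

\subsection{Operators and their flat bands}
The field $B$ is smooth on $\R^2$ and bounded with all its derivatives. We fix a smooth potential $A$, with $\partial_xA_2-\partial_yA_1=B$, whose derivatives
grow at most polynomially. The magnetic Weyl quantization $\Op(c)=\Op^A(c)$ of a symbol $c$ is the operator with kernel
\begin{equation}\label{eq:kernel}
  e^{-i\int_{[u,u']}A}\,\check c(u,u'),\qquad \check c(u,u')=(2\pi)^{-2}\int e^{i(u-u')\cdot k}\,c\bigl(\tfrac{u+u'}2,k\bigr)\,dk .
\end{equation}
We set $\Psi^\nu=\Op(S^\nu)$, and likewise for the weighted classes. The product of symbols is denoted by $\sharp=\sharp^B$.

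The Hamiltonian is $H=\Op(a)$ on $L^2(\R^2;\C^n)$, where $a\in S^m$ is Hermitian and polynomial in $k$ of degree $m\ge1$, with leading part $a_m$. This
includes both the Peierls and the factorized operators of \cite{Bal}. We say that $H$ has a \emph{Douglis--Nirenberg structure} if the following two
conditions hold.
\\[1mm]
(i) There are an integer $r\ge0$ and a smooth unitary matrix $U(u,\theta)$ with bounded derivatives such that $U^*a_mU=\diag(0,\tilde a_m)$ in
$\C^r\oplus\C^{n-r}$, with $|\tilde a_mv|\ge c_0|k|^m|v|$ for some $c_0>0$. The two summands are called flat ($\sff$) and transverse ($\stt$).
\\[1mm]
(ii) There is an operator $\cU\in\Op(U)+\Psi^{-1}$, invertible on $L^2$ and with a classical symbol, such that the symbol $\tilde a$ of $\cU^*H\cU$ satisfies
\[
  \tilde a_{\sff\sff}\in S^0,\qquad \tilde a_{\sff\stt},\ \tilde a_{\stt\sff}\in S^{m/2},\qquad \tilde a_{\stt\stt}-\tilde a_m\in S^{m-1}.
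\]
In \cite{Bal}, invertibility is ensured by asking that $\cU^*\cU$ and $\cU\cU^*$ be within $\frac12$ of the identity. The elliptic case is $r=0$.

For large $|k|$, the Schur complement $\tilde a_{\sff\sff}-\tilde a_{\sff\stt}\tilde a_{\stt\stt}^{-1}\tilde a_{\stt\sff}$ equals $\Meff(u,\theta)+S^{-1}$ for
a Hermitian matrix $\Meff$. The closure $\Fl$ of the set of all eigenvalues of $\Meff$ is the \emph{flat-band set}. For $\alpha\notin\Fl$, the occupied
projector at infinite momentum is
\begin{equation}\label{eq:E}
  E(u,\theta)=U\,\diag\bigl(\mathbf 1_{(-\infty,\alpha)}(\Meff),\ \mathbf 1_{(-\infty,0)}(\tilde a_m)\bigr)\,U^* .
\end{equation}

\subsection{Hypotheses and bulk invariants}
\begin{hypothesis}[{\bf N}]\label{hyp:N}
(N1) $H$ has a Douglis--Nirenberg structure.
\\[2pt]
(N2) For some $y_0>0$, the symbol and the field are independent of $u$ on each half-plane $\{\pm y\ge y_0\}$. Their values there are $a_\pm(k)$ and $B_\pm\in\R$.
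\\[2pt]
(N3) The energy $\alpha$ lies outside $\Fl$.
\\[2pt]
(N4) The energy $\alpha$ lies outside the spectra of the bulk operators $H_\pm$. These are the closures of $\Op^{A_\pm}(a_\pm)$ on $\cS$, where $A_\pm$ is any
potential for the constant field $B_\pm$.
\end{hypothesis}
In \cite{Bal}, (N4) is stated for $B_\pm\ne0$ in terms of the Weyl quantization of $a_\pm(B_\pm y,\zeta)$ on $L^2(\R_y)$. This is the same condition: in the
Landau gauge, a Fourier transform in $x$ and a translation in $y$ turn $H_\pm$ into the tensor product of that operator with the identity. We fix a bounded
open interval $\Delta\ni\alpha$ that does not meet $\Fl\cup\spec H_+\cup\spec H_-$.

Let $Q_\pm=\mathbf 1_{(-\infty,\alpha)}(H_\pm)$, and let $c_1(E)=\frac i{2\pi}\tr(E\,dE\wedge dE)$ be the Chern form. The bulk invariants and the cylinder term are
\begin{equation}\label{eq:JC}
  J_\pm=2\pi i\,\mathcal T\bigl(Q_\pm[[Q_\pm,x],[Q_\pm,y]]\bigr),\qquad \Cy(x_0)=\int_{[-y_0,y_0]\times S^1}c_1\bigl(E(x_0,\cdot,\cdot)\bigr).
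\end{equation}
Here $\mathcal TX$ is the limit of $|\Omega|^{-1}\Tr(\mathbf 1_\Omega X\mathbf 1_\Omega)$ over large centered squares $\Omega$, and the cylinder is oriented by
$dy\wedge d\theta$. For a smooth orthonormal frame $\psi(y,\theta)$ of $\Ran E(x_0,\cdot,\cdot)$, the Berry phase is
$\Theta(y)=i\int_0^{2\pi}\tr(\psi^*\partial_\theta\psi)\,d\theta$.

\subsection{The correspondence}
\begin{theorem}[bulk--interface correspondence]\label{thm:main}
Assume (N). Let $P(x)$ and $\varphi$ be switches, with $\supp\varphi'\subset\Delta$.
\\[1mm]
(a) The operators $H$ and $H_\pm$ are essentially self-adjoint on $C_c^\infty$, and $J_\pm$ are well defined. If $B_\pm=0$, then
$J_\pm=-\int_{\R^2}c_1\bigl(\mathbf 1_{(-\infty,\alpha)}(a_\pm)\bigr)$, with the orientation $d\xi\wedge d\zeta$.
\\[1mm]
(b) The operator $i[H,P]\varphi'(H)$ is trace-class, and its trace $\sigma_I$ is independent of $P$ and $\varphi$. With $\mathsf P=\mathbf 1_{\{x\ge x_0\}}$,
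\[
  2\pi\sigma_I=\Ind\bigl(\mathsf Pe^{2\pi i\varphi(H)}\mathsf P|_{\Ran\mathsf P}\bigr)\in\Z .
\]
(c) The number $\Cy=\Cy(x_0)$ is independent of $x_0$, and $2\pi\sigma_I=J_+-J_-+\Cy$.
\\[1mm]
(d) The numbers $\tilde J_\pm=J_\pm+\Theta(\pm y_0)/2\pi$ are integers, and $2\pi\sigma_I=\tilde J_+-\tilde J_-$.
\end{theorem}
Parts (c) and (d) are obtained in \cite{Bal} under two more assumptions: the wall is translation invariant or satisfies (F), and every field-free bulk satisfies
(W). It is noted there that (F) may fail when $\ker a_m$ depends on $x$, and that (W) fails for some symbols of order six. Such operators are covered here as
soon as they satisfy (N).

\section{Normal form, parametrix and functional calculus}\label{sec:calculus}
This section shows that $1-\varphi(H)$ is a pseudodifferential operator with principal symbol $E$. We first make $H$ block diagonal to leading order by a
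similarity, which need not be unitary.

\begin{definition}\label{def:normal}
Let $H=\Op(a)$ with $a\in S^m$ Hermitian, $m\ge1$, and $a$ not necessarily polynomial. We say that $H$ has a \emph{normal form} if, for some $0\le r\le n$ and
$0<\epsilon\le1$,
\[
  V^{-1}HV=\Op(h)+K,\qquad h=\diag(M,T)\quad\text{in }\C^r\oplus\C^{n-r},
\]
with the following properties.
\\[1mm]
(i) $V,V^{-1}\in\Psi^0$, and $V$ has the symbol $U+S^{-\epsilon}$ for some unitary matrix $U(u,\theta)$.
\\[1mm]
(ii) $M\in S^0$ and $T\in S^m$ are Hermitian. For $|k|\ge1$ they are homogeneous of degrees $0$ and $m$, and $|Tv|\ge c_0|k|^m|v|$.
\\[1mm]
(iii) The first $r$ columns of $K$ are in $\Psi^{-\epsilon}$, and the others are in $\Psi^{m-\epsilon}$.
\end{definition}

\begin{lemma}\label{lem:normal}
Under (N1), $H$ has a normal form with $\epsilon=\frac12$, $M=\Meff$, $T=\tilde a_m$ and the same $U$.
\end{lemma}
\begin{proof}
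Write $\tilde H=\cU^*H\cU$ in blocks. By (C1), $\tilde H_{\stt\stt}\Op(\tilde a_m^{-1})=1-F$ with $F\in\Psi^{-1}$. Hence
$\Gamma=\Op(\tilde a_m^{-1})(1+F+\dots+F^{m-1})\in\Psi^{-m}$ satisfies $\tilde H_{\stt\stt}\Gamma=1-F^m$. Then
\[
  V_0:=\begin{pmatrix}1&0\\-\Gamma\tilde H_{\stt\sff}&1\end{pmatrix}\in1+\Psi^{-1/2},\qquad
  \tilde HV_0=\begin{pmatrix}\tilde H_{\sff\sff}-\tilde H_{\sff\stt}\Gamma\tilde H_{\stt\sff}&\tilde H_{\sff\stt}\\ F^m\tilde H_{\stt\sff}&\tilde H_{\stt\stt}\end{pmatrix}.
\]
The upper left entry is $\Op(\Meff)+\Psi^{-1}$, the lower left one has order $-\frac m2$, and the upper right one has order $\frac m2\le m-\frac12$. So
$\tilde HV_0-\Op(h)$ has property (iii). Set $V=\cU V_0$, which has an inverse in $\Psi^0$ by (C5). We have $V^{-1}HV=V_0^{-1}(\cU^*\cU)^{-1}\tilde HV_0$. The
factor $V_0^{-1}(\cU^*\cU)^{-1}$ lies in $1+\Psi^{-1/2}$, so multiplying by it on the left preserves (iii).
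\end{proof}

From now on, $H$ is any operator with a normal form that satisfies (N2)--(N4), where $\Fl$ and $E$ are defined with $M$ and $T$ in place of $\Meff$ and
$\tilde a_m$. We prove Theorem~\ref{thm:main} for this larger class. The extra generality is used once, in the proof of part (d).

\smallskip
\noindent\textbf{The resolvent.} Let $z=s+it$ with $s\in\Delta$ and $t\ne0$. We say that a family indexed by $z$ is $O_\beta$ in a symbol class if each of its
seminorms is $O(|t|^{-\beta})$ for $|t|\ge1$ and is bounded by some power of $1/|t|$ for $|t|\le1$. When $\beta>1$, the Helffer--Sj\"ostrand integral
\eqref{eq:HS} of such a family converges in that class. We set $\delta=\epsilon/2$ and $Q=1-\varphi(H)$.

\begin{proposition}\label{prop:FC}
(a) $H$ is essentially self-adjoint on $C_c^\infty$, and $R(z)=(H-z)^{-1}$ is $O_1$ in $\Psi^0$.
\\[1mm]
(b) $Q=\Op(q)$ with $q=E+S^{-\delta}$, and $\Phi(H)\in\Psi^{-\infty}$ for every $\Phi\in C_c^\infty(\Delta)$.
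\end{proposition}
\begin{proof}
Let $g_z=(h-z)^{-1}$ be the pointwise inverse. Since $h$ is Hermitian and $T$ is elliptic,
\[
  |(M-z)^{-1}|\le|t|^{-1},\qquad |(T-z)^{-1}|\le C\max(1,|t|^{-1})\,\bigl(\jp k^m+|t|\bigr)^{-1}.
\]
Each derivative of $g_z$ brings in a factor $(\partial h)g_z$. Hence $g_z$ is $O_1$ in $S^0$, and its transverse block is $O_{\delta/m}$ in $S^{-m+\delta}$. By
(C1) and Definition~\ref{def:normal}(iii), applied to the two groups of columns,
\begin{equation}\label{eq:param}
  (H-z)V\Op(g_z)=V(1+F_z),\qquad F_z=K\Op(g_z)+\Op(h\sharp g_z-hg_z)\ \text{ is $O_{\delta/m}$ in }\Psi^{-\delta}.
\end{equation}

(a) There is $t_0$ such that $\|F_z\|\le\frac12$ for $|t|\ge t_0$. For such $z$, (C5) shows that $V\Op(g_z)(1+F_z)^{-1}V^{-1}$ is a right inverse of $H-z$, of
size $O(|t|^{-1})$ in $\Psi^0$. Thus $H-z$ maps $\cS$ onto $\cS$ for both signs of $t$. It follows that $H$ is essentially self-adjoint on $\cS$, hence on
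$C_c^\infty$, and that the right inverse is $R(z)$. For $|t|\le t_0$, we take $z_0=\alpha+it_0$ and write $R(z)=R(z_0)\bigl(1-(z-z_0)R(z_0)\bigr)^{-1}$. The last
factor equals $1+(z-z_0)R(z)$ and has norm $O(|t|^{-1})$. By (C5), its seminorms are bounded by powers of $1/|t|$.

(b) By \eqref{eq:param} and (a), the difference $R(z)-V\Op(g_z)V^{-1}=-R(z)VF_zV^{-1}$ is $O_{1+\delta/m}$ in $\Psi^{-\delta}$. Let $f'\in C_c^\infty(\Delta)$.
We apply \eqref{eq:HS} to the operator $H$, where it converges strongly, and to the matrices $h(u,k)$, where it converges pointwise and boundedly, hence in
$\cS'$. Subtracting gives
\[
  f(H)-V\Op(f(h))V^{-1}\in\Psi^{-\delta}.
\]
For large $|k|$, the matrix $h$ has no eigenvalue in $\Delta$. With $f=1-\varphi$, we then have $Uf(h)U^*=E$, so that $q=E+S^{-\delta}$. With $f=\Phi$, we have
$f(h)=0$ for large $|k|$, so that $\Phi(H)\in\Psi^{-\delta}$. Finally, $\Phi=\Phi\Phi_1^N$ for all $N$ if $\Phi_1\in C_c^\infty(\Delta)$ equals $1$ on
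$\supp\Phi$. Hence $\Phi(H)\in\Psi^{-\infty}$.
\end{proof}

\section{The bulks and their invariants}\label{sec:bulk}
This section compares functions of $H$ and of $H_\pm$. The two operators see different fields, so we compare their symbols. Let $\cN^\nu_\pm$ be the space of
the $c\in S^\nu$ that satisfy the estimates of $S^{-\infty}_y$ on $\{\pm y\ge y_1\}$ for every $y_1>y_0$, and let $\cN_\pm=\bigcup_\nu\cN^\nu_\pm$. For
instance, $a-a_\pm\in\cN^m_\pm$.

\begin{lemma}[locality of the product]\label{lem:local}
Let $b\in S^\mu$ and $c\in S^\nu$. Then $b\sharp^Bc-b\sharp^{B_\pm}c\in\cN_\pm^{\mu+\nu}$. If $b$ or $c$ lies in $\cN_\pm$, then
$b\sharp^Bc\in\cN^{\mu+\nu}_\pm$. The corresponding bilinear maps are continuous.
\end{lemma}
\begin{proof}
We treat the sign $+$. Call \emph{cutoff} a switch $\chi(y)$ supported in $(y_0,\infty)$. Suppose that $y\ge y_2$ and $y'\le y_1$ with $y_1<y_2$. Then
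$|y-y'|$ is at least a constant multiple of $\jp y$, and by (C3) every kernel $\check c$ is smooth in this region and rapidly decreasing in $y$ and $u-u'$. This
has two consequences.
\\[1mm]
(i) If the cutoff $\chi_1$ equals $1$ on an open half-line containing $\supp\chi$, then $\chi\Op(b)(1-\chi_1^2)\in\Psi^{-\infty}_y$.
\\[1mm]
(ii) $c\in\cN_+$ if and only if $\chi\Op(c)\chi\in\Psi^{-\infty}_y$ for all cutoffs $\chi$. Indeed, the first condition controls $\check c$ when the midpoint of
$u$ and $u'$ lies in the bulk, the second controls it when both points do, and the difference is a region of the type just described.
\\[1mm]
By (i),
\[
  \chi\Op(b)\Op(c)\chi=\chi\,\bigl(\chi_1\Op(b)\chi_1\bigr)\bigl(\chi_1\Op(c)\chi_1\bigr)\,\chi+\Psi^{-\infty}_y .
\]
With (ii), this proves the second claim. For the first, note that $A-(-B_+y,0)$ is a gradient on $\{y>y_0\}$. So we may choose $A_+$ equal to $A$ on a
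half-plane containing $\supp\chi_1$. A half-plane is convex, so $\Op^A$ and $\Op^{A_+}$ have the same kernels there, and the first term on the right-hand side is
the same operator in both calculi. We conclude by (ii). Each estimate involves finitely many seminorms, which gives continuity.
\end{proof}

\begin{proposition}\label{prop:bulk}
The operators $H_\pm$ are essentially self-adjoint on $C_c^\infty$. If $f'\in C_c^\infty(\Delta)$, the symbol of $f(H_\pm)$ lies in $S^0$, is independent of $u$,
and differs from the symbol of $f(H)$ by an element of $\cN_\pm$.
\end{proposition}
\begin{proof}
Let $b_z$ be the symbol of $R(z)$. By Lemma~\ref{lem:local},
\[
  (a_+-z)\sharp^{B_+}b_z-1=a_+\sharp^{B_+}b_z-a\sharp^Bb_z\in\cN_+ .
\]
For fixed $z$, the translates $b_z(x,y+j,k)$, $j\ge1$, are bounded in $S^0$. Along a subsequence they converge locally, with all derivatives, to a symbol
$b_z^+$ whose seminorms are no larger. The translates of an element of $\cN_+$ tend to $0$ in $\cS'$, and $\sharp^{B_+}$ commutes with translations. Hence
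$(a_+-z)\sharp^{B_+}b_z^+=1$. As in Proposition~\ref{prop:FC}(a), $H_+$ is therefore essentially self-adjoint, with resolvent $\Op^{A_+}(b_z^+)$. Every translate
of $b^+_z$ solves the same equation, so $b_z^+$ is independent of $u$. It is $O_1$ in $S^0$, and by Lemma~\ref{lem:local},
\[
  b_z^+-b_z=b_z\sharp^B\bigl(a\sharp^Bb_z^+-a_+\sharp^{B_+}b_z^+\bigr)\ \text{ is $O_2$ in }\cN^m_+ .
\]
By \eqref{eq:HS}, the symbols of $f(H_+)$ and $f(H)$ differ by an element of $\cN_+$, and the former is independent of $u$. Evaluating it at a point with
$y>y_0$ shows that it lies in $S^0$. The sign $-$ is treated in the same way.
\end{proof}

For $X=\Op(c)$ of order less than $-2$, we write $d_X(u)=(2\pi)^{-2}\int\tr c(u,k)\,dk$. This is the matrix trace of the kernel of $X$ on the diagonal.

\begin{corollary}\label{cor:bulk}
(a) $\Phi(H)\in\Psi^{-\infty}_y$ for every $\Phi\in C_c^\infty(\Delta)$.
\\[1mm]
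(b) On $\{\pm y\ge y_0\}$, $E$ is a function $E_\pm(\theta)$ of $\theta$ alone, and $Q_\pm$ has the symbol $q_\pm(k)=E_\pm+S^{-\delta}$. The cylinder term
$\Cy(x_0)$ is independent of $x_0$.
\\[1mm]
(c) The operator $\cM=Q[[Q,x],[Q,y]]$ lies in $\Psi^{-2-\delta}$, the invariants $J_\pm$ are well defined, and the local Chern marker $2\pi i\,d_{\cM}(x,y)$ tends
to $J_\pm$ as $y\to\pm\infty$, uniformly in $x$.
\end{corollary}
\begin{proof}
(a) Since $\Phi(H_\pm)=0$, the symbol of $\Phi(H)$ lies in $S^{-\infty}\cap\cN_+\cap\cN_-=S^{-\infty}_y$.

(b) By (N4), $Q_\pm=1-\varphi(H_\pm)$, so that $q-q_\pm\in\cN_\pm$. Since $q=E+S^{-\delta}$, we get $q_\pm=E(u,\cdot)+S^{-\delta}$ for each $u$ with
$\pm y>y_0$, which gives the first two claims. The form $c_1(E)$ is closed, and it vanishes on the faces $\{y=\pm y_0\}$, where $E$ depends on one variable.
Stokes' theorem on $[x_0,x_1]\times[-y_0,y_0]\times S^1$ gives $\Cy(x_0)=\Cy(x_1)$.

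(c) By (C1) and (C3), the symbol of $\cM$ is
\[
  -q\sharp\bigl(\partial_\xi q\sharp\partial_\zeta q-\partial_\zeta q\sharp\partial_\xi q\bigr)=-q[\partial_\xi q,\partial_\zeta q]+S^{-3}.
\]
It lies in $S^{-2-\delta}$, because $\partial_\xi E$ and $\partial_\zeta E$ are scalar multiples of $\partial_\theta E$ and therefore commute. The same holds for
$\cM_\pm=Q_\pm[[Q_\pm,x],[Q_\pm,y]]$, whose symbol is independent of $u$. By (C4), $\mathcal T\cM_\pm$ exists and equals the constant $d_{\cM_\pm}$. By
Lemma~\ref{lem:local}, the symbols of $\cM$ and $\cM_\pm$ differ by an element of $\cN_\pm$, which gives the limit.
\end{proof}

If $B_\pm=0$, then $q_\pm=\mathbf 1_{(-\infty,\alpha)}(a_\pm)$ and the products of bulk symbols are pointwise. In that case
$J_\pm=-\frac i{2\pi}\int\tr\bigl(q_\pm[\partial_\xi q_\pm,\partial_\zeta q_\pm]\bigr)dk=-\int c_1(q_\pm)$. This completes the proof of
Theorem~\ref{thm:main}(a).

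\section{The interface current and the correspondence}\label{sec:BIC}
This section proves Theorem~\ref{thm:main}(b)--(d). We first express the current through $Q$, then compute regularized traces of commutators, and finally take
the trace of \eqref{eq:key}.

\smallskip
\noindent\textbf{The current.} By (C3) and Corollary~\ref{cor:bulk}(a), $[X,P]\Phi(H)$ and $[\Phi(H),P]$ lie in $\Psi^{-\infty}_{xy}$ for every
pseudodifferential $X$ and every $\Phi\in C_c^\infty(\Delta)$. They are therefore trace-class, by (C4). In particular, $\sigma_I$ is defined. Moreover,
$\Tr[\Phi(H),P]=0$, since the kernel vanishes on the diagonal. The next argument is the one of \cite{EG}.

\begin{proposition}\label{prop:current}
If $g'\in C_c^\infty(\Delta)$ and $\Phi\in C_c^\infty(\Delta)$, then
\begin{equation}\label{eq:current}
  \Tr\,i[g(H),P]\,\Phi(H)=\sigma_I\int_\R g'\Phi .
\end{equation}
Moreover, Theorem~\ref{thm:main}(b) holds.
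\end{proposition}
\begin{proof}
Let $\mu(\Phi)=\Tr\,i[H,P]\Phi(H)$. We have $[R(z),P]\Phi(H)=-R(z)\bigl([H,P]\Phi(H)\bigr)R(z)$. This operator has trace norm $O(|t|^{-2})$, and its trace is
$-\Tr\bigl([H,P]\Phi(H)R(z)^2\bigr)$. By \eqref{eq:HS} and its derivative in $\lambda$, the left-hand side of \eqref{eq:current} equals $\mu(g'\Phi)$.

Now let $g\in C_c^\infty(\Delta)$, and choose $\Phi_1,\Phi\in C_c^\infty(\Delta)$ with $\Phi_1g=g$ and $\Phi\Phi_1=\Phi_1$. The trace-class operator
$[g(H),P](1-\Phi(H))=g(H)P(1-\Phi(H))$ is unchanged by $\Phi_1(H)$ on the left and is annihilated by it on the right. So its trace vanishes, and
$\mu(g')=\mu(g'\Phi)=i\Tr[g(H),P]=0$. Thus $\mu$ vanishes on functions of integral zero, that is, $\mu(\Phi)=\sigma_I\int\Phi$. This proves \eqref{eq:current}
and the independence of $\varphi$.

Let $W=e^{2\pi i\varphi(H)}$ and $W_0=W-1\in\Psi^{-\infty}_y$. Since $\Tr[W,P]=0$, formula \eqref{eq:current} gives
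\[
  -\Tr(W^*PW-P)=\Tr\bigl([W,P]W_0^*\bigr)=2\pi\sigma_I\int\varphi'\,(1-e^{2\pi i\varphi})=2\pi\sigma_I .
\]
If $p(x)$ is bounded with compact support, then $pW_0$ and $pW_0^*$ are trace-class, and
\[
  \Tr(W^*pW-p)=\Tr\,p\,(W_0+W_0^*+W_0W_0^*)=0 .
\]
So $P$ may be replaced by any other switch, or by $\mathsf P$. Finally, if $W$ is unitary, $\mathsf P$ is an orthogonal projection and $W^*\mathsf PW-\mathsf P$
is trace-class, then $\mathsf PW\mathsf P$ is Fredholm on $\Ran\mathsf P$ with index $-\Tr(W^*\mathsf PW-\mathsf P)$ \cite{ASS}.
\end{proof}

\noindent\textbf{The trace defect.} Let $\kappa_\rho(k)=\kappa(|k|/\rho)$, where $\kappa\in C_c^\infty(\R)$ equals $1$ near $0$, and let
$\Xi_\rho=\Op(\kappa_\rho)$. As $\rho\to\infty$, $\kappa_\rho-1\to0$ in $S^\eta$ for every $\eta>0$. For $X\in\Psi^\nu_{xy}$, we set
\[
  \TR X=\lim_{\rho\to\infty}\Tr(\Xi_\rho X)
\]
whenever the limit exists. If $\nu<-2$, then $\TR X=\int d_X\,du$ by (C2) and (C4).

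\begin{lemma}\label{lem:defect}
Let $X=\Op(b)$ and $Y=\Op(c)$ be in one of the following cases:
\[
  X\in\Psi^0,\ Y\in\Psi^{-1}_{xy};\qquad X\in\Psi^0_x,\ Y\in\Psi^{-1}_y;\qquad X=P,\ Y\in\Psi^{-1}_y .
\]
Assume that $b=b_0+S^{-\delta}$ and $c=c_{-1}+S^{-1-\delta}$, with the same decay in $u$, where $b_0$ and $c_{-1}$ are homogeneous of degrees $0$ and $-1$.
Then
\[
  \TR[X,Y]=\frac i{(2\pi)^2}\int_{\R^2}\int_0^{2\pi}\tr\bigl((\cos\theta\,\partial_xb_0+\sin\theta\,\partial_yb_0)\,c_{-1}\bigr)\Big|_{|k|=1}\,d\theta\,du .
\]
\end{lemma}
\begin{proof}
We have $\Xi_\rho[X,Y]=[\Xi_\rho,X]Y+[X,\Xi_\rho Y]$, and the last term has trace zero. In the first two cases this is because $X\Xi_\rho Y$ and $\Xi_\rho YX$ are
both trace-class. In the third it is because the kernel vanishes on the diagonal.

We expand $[\Xi_\rho,X]=[\Xi_\rho-1,X]$ by (C1)--(C3), using $\kappa_\rho-1\to0$ in $S^{1/2}$. Its symbol is $-i\nabla_k\kappa_\rho\cdot\nabla_ub$, which tends to $0$
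in $S^{-1/2}$, plus a remainder that tends to $0$ in $S^{-3/2}$. In the last two cases, both statements hold with rapid decay in $x$. Hence the symbol of
$[\Xi_\rho,X]Y$ is $-i(\nabla_k\kappa_\rho\cdot\nabla_ub)\,c$ up to a term that tends to $0$ in $S^{-5/2}_{xy}$, and
\[
  \Tr\bigl(\Xi_\rho[X,Y]\bigr)=\frac{-i}{(2\pi)^2}\iint\tr\bigl((\nabla_k\kappa_\rho\cdot\nabla_ub)\,c\bigr)\,dk\,du+o(1).
\]
The gradient $\nabla_k\kappa_\rho$ is radial, of size $O(\rho^{-1})$, and supported where $|k|$ is comparable to $\rho$. Replacing $b$ and $c$ by $b_0$ and $c_{-1}$
therefore costs $O(\rho^{-\delta})$. In polar coordinates, the radial integral is then $\int_0^\infty\partial_{|k|}\kappa_\rho\,d|k|=-1$.
\end{proof}

\noindent\textbf{Proof of the correspondence.} We recall that $Q_P=[Q,P]$, $Q_\Lambda=[Q,\Lambda]$ and $G=Q-Q^2$, and we set $\hat Q=3Q^2-2Q^3$. Expanding both
sides, or using the Leibniz rule, gives
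\begin{align}
  Q[Q_P,Q_\Lambda]&=[Q,Q_P]Q_\Lambda+[Q_P,QQ_\Lambda],\notag\\
  [Q,Q_P]Q_\Lambda&=\bigl[Q,[Q,Q_P]\Lambda\bigr]-\bigl[Q,[Q,Q_P]\bigr]\Lambda,\notag\\
  \bigl[Q,[Q,Q_P]\bigr]&=[\hat Q,P]-3(GQ_P+Q_PG).\label{eq:double}
\end{align}
In the last line, both sides equal $Q^2Q_P-2QQ_PQ+Q_PQ^2$. Since $P$ and $\Lambda$ commute, these three lines prove \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We take $P=P_0(x/L)$ and $\Lambda=\Lambda_0(y/L)$, where $P_0$ is a switch, $\Lambda_0\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$, and $L\ge1+y_0$. By
Proposition~\ref{prop:current}, $\sigma_I$ does not depend on $L$. All terms of \eqref{eq:key} lie in $\Psi^{-1}_{xy}$. We compute $\TR$ of each of them and let
$L\to\infty$. Below, $w_1=\jp{x/L}^{-2}$ and $w_2=\jp{y/L}^{-2}$, and inclusions that display a power of $L$ hold with seminorms bounded uniformly in $L$.

\emph{Step 1: the Kubo term.} By (C3),
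\[
  Q_P=P'[Q,x]+L^{-2}\Psi^{-2}(w_1),\qquad Q_\Lambda=\Lambda'[Q,y]+L^{-2}\Psi^{-2}(w_2).
\]
By (C3) again, commuting $P'$ or $\Lambda'$ with an operator gains one order and one more factor $L^{-1}$. Hence
\[
  Q[Q_P,Q_\Lambda]=P'\Lambda'\cM+L^{-3}\Psi^{-3}(w_1w_2).
\]
Both terms have order less than $-2$, and $\int w_1w_2=O(L^2)$. The function $\Lambda'$ is supported in $\{|y|\ge L\}$, with integral $\mp1$ over
$\{\pm y>0\}$. By Corollary~\ref{cor:bulk}(c),
\begin{equation}\label{eq:step1}
  \TR\,Q[Q_P,Q_\Lambda]=\int P'\Lambda'\,d_{\cM}\,du+O(L^{-1})\longrightarrow\frac{J_--J_+}{2\pi i}.
\end{equation}

\emph{Step 2: the current term.} With $f=1-\varphi$, we have $G=(f-f^2)(H)\in\Psi^{-\infty}_y$. Thus $GQ_P$ and $Q_PG$ lie in
$L^{-1}\Psi^{-3}(w_1\jp y^{-2})$, and removing the factor $\Lambda$ changes their traces by $O(L^{-1})$. By \eqref{eq:current},
\begin{equation}\label{eq:step2}
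  \TR\,3(GQ_P+Q_PG)\Lambda=6\Tr(Q_PG)+O(L^{-1})=-6i\sigma_I\int f'(f-f^2)+O(L^{-1})\longrightarrow i\sigma_I .
\end{equation}

\emph{Step 3: the commutators.} Here $L$ is fixed. On $\{|k|=1\}$, we have $\partial_\xi E=-\sin\theta\,\partial_\theta E$ and
$\partial_\zeta E=\cos\theta\,\partial_\theta E$. We set
\[
  \omega_x=\tr\bigl(E[\partial_xE,\partial_\theta E]\bigr),\qquad \omega_y=\tr\bigl(E[\partial_yE,\partial_\theta E]\bigr),
\]
so that $\Cy=\frac i{2\pi}\iint\omega_y\,dy\,d\theta$ for every $x$.

For the first commutator, we use the second case of Lemma~\ref{lem:defect}, with $X=Q_P\in\Psi^{-1}_x$ and $Y=QQ_\Lambda$. Here $b_0=0$, so that
$\TR[Q_P,QQ_\Lambda]=0$.

For the second commutator, we use the first case, with $X=Q$ and $Y=[Q,Q_P]\Lambda$. Here $b_0=E$, and $c_{-1}=iP'\Lambda\sin\theta\,[E,\partial_\theta E]$ on
$\{|k|=1\}$. Since $\tr(\partial_xE\,[E,\partial_\theta E])=-\omega_x$, and similarly for $y$,
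\begin{equation}\label{eq:sin}
  \TR\bigl[Q,[Q,Q_P]\Lambda\bigr]=\frac1{(2\pi)^2}\iint P'\Lambda\,\bigl(\sin^2\theta\,\omega_y+\sin\theta\cos\theta\,\omega_x\bigr)\,d\theta\,du .
\end{equation}

The third commutator involves the symbol $\hat q$ of $\hat Q$ only through its matrix trace, since $P$, $\Lambda$ and $\Xi_\rho$ are scalar. We may also subtract a
constant from this trace, since $[P,\Lambda]=0$. Thus $\TR[P,\hat Q\Lambda]=\TR[P,\Op(\tau)\Lambda]$ with $\tau=\tr\hat q-\rank E$. Because
$\hat Q-Q=G(2Q-1)$ is smoothing, $\tau=\tr q-\rank E+S^{-\infty}$. Because $G$ is smoothing, (C1) gives
\[
  q-q^2=\tfrac i2\{E,E\}+S^{-1-\delta}.
\]
For large $|k|$, the spectrum of $q$ is close to $\{0,1\}$, and the matrix $e=\mathbf 1_{(1/2,\infty)}(q)$ has the same rank as $E$. Moreover,
$q-e=(q-q^2)\gamma(q)$, where $\gamma(\lambda)=(1-\lambda)^{-1}$ near $0$ and $\gamma(\lambda)=-\lambda^{-1}$ near $1$. Since $\gamma(q)=1-2E+S^{-\delta}$ and
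$\tr\{E,E\}=0$, we obtain $\tau=\tau_{-1}+S^{-1-\delta}$, where
\[
  \tau_{-1}=-i\tr\bigl(E\{E,E\}\bigr),\qquad \tau_{-1}=-i(\cos\theta\,\omega_y-\sin\theta\,\omega_x)\ \text{ on }\{|k|=1\}.
\]
The third case of Lemma~\ref{lem:defect}, with $c_{-1}=\Lambda\tau_{-1}$, gives
\begin{equation}\label{eq:cos}
  \TR[P,\hat Q\Lambda]=\frac1{(2\pi)^2}\iint P'\Lambda\,\bigl(\cos^2\theta\,\omega_y-\sin\theta\cos\theta\,\omega_x\bigr)\,d\theta\,du .
\end{equation}
The function $\omega_y$ vanishes for $|y|\ge y_0$, and $\Lambda=1$ elsewhere. So \eqref{eq:sin} and \eqref{eq:cos} add up to
$(2\pi)^{-2}\iint P'\omega_y\,d\theta\,du=\Cy/(2\pi i)$, for every $L$.

Together with \eqref{eq:step1} and \eqref{eq:step2}, the identity \eqref{eq:key} now reads
\[
  \frac{J_--J_+}{2\pi i}=i\sigma_I+\frac{\Cy}{2\pi i},
\]
which is $2\pi\sigma_I=J_+-J_-+\Cy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
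In terms of a frame, $c_1(E)=\frac i{2\pi}\,d\tr(\psi^*d\psi)$. Stokes' theorem gives $2\pi\Cy=\Theta(y_0)-\Theta(-y_0)$, so that
$2\pi\sigma_I=\tilde J_+-\tilde J_-$ by (c). To see that $\tilde J_+$ is an integer, we apply (b) and (c) to a wall between the bulk $+$ and a trivial insulator.

Complex Grassmannians are simply connected. So there is a smooth projection $E^\flat(y,\theta)$ equal to $E_+(\theta)$ for $y\ge0$ and to a constant $E_0$ for
$y\le-1$. We extend it to a Hermitian symbol $e_0(y,k)$, equal to $E^\flat$ for $|k|\ge1$ and to $E_0$ for $y\le-1$. Let $\chi(y)$ be a switch equal to $0$ for
$y\le0$ and to $1$ for $y\ge1$. In the constant field $B_+$, consider
\[
  H^\flat=1-2\Op^{A_+}\bigl(\chi q_++(1-\chi)e_0\bigr).
\]
By Corollary~\ref{cor:bulk}(b), $H^\flat$ has a normal form with $r=n$, $V=1$, $M=1-2e_0$ and $\epsilon=\delta$. It satisfies (N2)--(N4) at the energy $0$. Its
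bulk Fermi projections are $Q_+$ and $E_0$, with invariants $J_+$ and $0$, and its occupied projector at infinite momentum is $E^\flat$. By (b) and (c),
\[
  J_++\int_{[-1,1]\times S^1}c_1(E^\flat)\in\Z .
\]
We extend the frame $\psi(y_0,\cdot)$ of $\Ran E_+$ to a frame of $\Ran E^\flat$ over this cylinder. At $y=-1$ it is a constant frame times a unitary loop, so
its Berry phase lies in $2\pi\Z$. By Stokes' theorem, the integral equals $\Theta(y_0)/2\pi$ modulo $\Z$. Hence $\tilde J_+\in\Z$, and then
$\tilde J_-=\tilde J_+-2\pi\sigma_I\in\Z$.
\end{proof}

\appendix
\section{The symbol calculus}\label{app}
We list the facts used above. Statements quoted for scalar symbols apply entry by entry to matrices. The Poisson bracket is
$\{b,c\}=\sum_j(\partial_{u_j}b\,\partial_{k_j}c-\partial_{k_j}b\,\partial_{u_j}c)$.

\smallskip
\noindent\textbf{(C1) Composition and boundedness} \cite[\S\S1--3]{IMP}\textbf{.} The map $\Op^A$ is a topological isomorphism from tempered distributions onto
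the continuous maps $\cS\to\cS'$, and $\Op(c)^*=\Op(c^*)$. Operators in $\Psi^\nu$ preserve $\cS$. Those in $\Psi^0$ are bounded on $L^2$, with norms controlled by
finitely many seminorms. The product $\sharp^B$ depends on $B$ and not on $A$, and it commutes with translations when $B$ is constant. For $b\in S^\mu$ and
$c\in S^\nu$,
\begin{equation}\label{eq:moyal}
  b\sharp c=bc+\tfrac i2\{b,c\}+S^{\mu+\nu-2},
\end{equation}
and the remainder depends continuously on $(b,c)$. The field enters only the remainder.

\smallskip
\noindent\textbf{(C2) Weights.} Our weights are products of powers of $\jp x$, $\jp y$, $\jp u$, $\jp{x/L}$ and $\jp{y/L}$. They satisfy
$|\partial^\gamma w|\le C_\gamma w$ and $w(u)\le C\jp{u-u'}^Nw(u')$, uniformly in $L\ge1$. Multiplication by a function of $u$ does not affect the phase in
\eqref{eq:kernel}, so it acts on symbols by the ordinary Weyl product. The composition theorem \cite[Thm.~18.5.4]{Hormander} for the metric
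$|du|^2+\jp k^{-2}|dk|^2$ then gives $\Psi^\nu(w)=w\Psi^\nu=\Psi^\nu w$, with the expansion \eqref{eq:moyal}. Writing $\Op(b)=w\Op(b_1)$ and
$\Op(c)=\Op(c_1)w'$, we find that \eqref{eq:moyal} holds for $b\in S^\mu(w)$ and $c\in S^\nu(w')$, with remainder in $S^{\mu+\nu-2}(ww')$.

\smallskip
\noindent\textbf{(C3) Kernels and commutators with functions.} Integration by parts in \eqref{eq:kernel} gives $[\Op(c),u_j]=-i\Op(\partial_{k_j}c)$. It also
shows that $\check c$ is smooth away from the diagonal, where all its derivatives decrease rapidly in $u-u'$. Let $p(x)$ satisfy $p'\in C_c^\infty$, and let
$p_L=p(\cdot/L)$ and $w=\jp{x/L}^{-N}$. For $X\in\Psi^\nu$,
\begin{equation}\label{eq:taylor}
  [X,p_L]\in L^{-1}\Psi^{\nu-1}(w),\qquad [X,p_L]-p_L'[X,x]\in L^{-2}\Psi^{\nu-2}(w),
\end{equation}
with seminorms controlled by those of $X$, uniformly in $L\ge1$. The same holds for functions of $y$.

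To prove \eqref{eq:taylor}, write $p_L(x')-p_L(x)=p_L'(x)(x'-x)+\beta(x,x')(x'-x)^2$. The function $\beta$ and its derivatives are
$O(L^{-2}w(x)\jp{x-x'}^N)$. Multiplying a kernel by $(x'-x)^2$ lowers the order by two. Multiplying it by $\beta$ maps $\Psi^{\nu-2}$ into
$L^{-2}\Psi^{\nu-2}(w)$: near the diagonal this convolves the symbol in $k$ with a Schwartz function of size $L^{-2}w$, and away from the diagonal the kernel is
smooth and rapidly decreasing. This gives the second inclusion, and the first follows from it.

\smallskip
\noindent\textbf{(C4) Traces.} An operator $X\in\Psi^{-\infty}_{xy}$ has a Schwartz kernel. It is thus trace-class, with $\Tr X=\int d_X\,du$. If $X\in\Psi^\nu$
with $\nu<-2$ and $\Omega$ is a square, then $\mathbf 1_\Omega X\mathbf 1_\Omega$ is trace-class with trace $\int_\Omega d_X\,du$. Indeed, after a smooth cutoff, $X$
is an ordinary pseudodifferential operator of order $\nu$ with compactly supported kernel. If $X$ and $Y$ are bounded and both $XY$ and $YX$ are trace-class, then
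$\Tr XY=\Tr YX$ \cite[Cor.~3.8]{Simon}.

\smallskip
\noindent\textbf{(C5) Inverses.} If $X\in\Psi^0$ is invertible on $L^2$, then $X^{-1}\in\Psi^0$. Each seminorm of $X^{-1}$ is bounded by a polynomial in
$\|X^{-1}\|$ and in finitely many seminorms of $X$.

This is the standard consequence of the magnetic Beals criterion \cite[Thm.~1.1 and \S2]{IMP2}, which reads as follows. Let $S^\nu_0$ be the class of symbols all
of whose derivatives are $O(\jp k^\nu)$. An operator lies in $\Op(S^0_0)$ if and only if all its iterated commutators with $x$, $y$ and the components of
$-i\nabla-A$ are bounded, and the norms of these commutators define the topology of $S^0_0$. Moreover, $\sharp$ maps $S^\mu_0\times S^\nu_0$ continuously into
$S^{\mu+\nu}_0$. Now let $X=\Op(c)$. The formula $[Z,X^{-1}]=-X^{-1}[Z,X]X^{-1}$ gives $X^{-1}=\Op(b)$ with $b\in S^0_0$, and with polynomial bounds. Taking
$Z=x,y$, it also writes $\partial_k^\beta b$ as a sum of $\sharp$-products of factors $b$ and $\partial_k^{\beta_j}c$ with $\sum\beta_j=\beta$. Hence
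$\partial_k^\beta b\in S_0^{-|\beta|}$, which is the claim.

\smallskip
\noindent\textbf{(C6) The Helffer--Sj\"ostrand formula for switches} (cf.\ \cite[Appendix]{EG})\textbf{.} Let $f'\in C_c^\infty(\Delta)$. Choose an almost analytic
extension $\tilde f(s+it)$ \cite[Ch.~8]{DS} that equals $f(s)$ when $|t|\ge1$ or $s\notin\supp f'$. Then $\bar\partial\tilde f$ is bounded, supported in
$\{s\in\Delta\}$, and $O(|t|^N)$ for all $N$. For $\lambda\in\R$,
\begin{equation}\label{eq:HS}
  f(\lambda)=\frac{f(-\infty)+f(+\infty)}2+\lim_{t_1\to\infty}\frac1\pi\int_{|t|\le t_1}\bar\partial\tilde f(z)\,(\lambda-z)^{-1}\,ds\,dt ,
\end{equation}
and the convergence is bounded. Indeed, $\tilde f(z)-f(s)$ has compact support and vanishes on $\R$, so it contributes nothing, by the Cauchy--Pompeiu formula.
The function $f(s)$ contributes $\frac1\pi\int f'(s)\arctan\frac{t_1}{\lambda-s}\,ds$, which has the required limit.

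\end{document}
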